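\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\newcommand*{\Star}{$^*$\nobreakdash-}
\newcommand*{\Cst}{\textup C^*}
\newcommand*{\Cont}{\textup C}
\newcommand*{\Contc}{\textup C_\textup c}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\F}{\mathcal F}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\R}{\mathbb R}
\newcommand*{\Torus}{\mathbb T}
\newcommand*{\dd}{\,\textup d}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
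\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\Norm}[1]{\Bigl\lVert#1\Bigr\rVert}

\begin{document}
\title[Crossed products in stages]{A direct proof of the decomposition theorem\\ for crossed products by crossed modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Buss, Meyer and Zhu showed that a crossed product by a locally compact groupoid~\(G\) may be formed in two stages along a crossed module \(H\to G\).  We prove this by an explicit convolution identity and the Cauchy--Schwarz inequality.  The proof uses no semidirect product groupoids, no disintegration of representations and no countability assumptions.
\end{abstract}
\subjclass[2020]{46L55, 22A22}
\keywords{\(\Cst\)-algebra, crossed module, groupoid, crossed product, Green twisted action, Schur test}
\maketitle

\section{Introduction}
\label{sec:introduction}

A crossed product by a group may be computed in stages along a normal subgroup, provided the second stage remembers that the subgroup already acts by inner automorphisms.  This is a result of Green \cite[Proposition~1]{Green}.  Buss, Meyer and Zhu extend it from normal subgroups to crossed modules, and from groups to groupoids.  Here we give a direct proof of their theorem.

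A typical example is the crossed module \(\Z\to\Torus\) given by an irrational rotation.  Starting with \(\Cont(\Torus)\), the first stage produces an irrational rotation algebra.  The second stage turns it into \(\Cont(\Torus)\rtimes\Torus\), the compact operators on \(L^2(\Torus)\).  The general statement is \cite[Theorem~4.11]{BMZ}; we use the numbering of the arXiv version and recall the definitions in Section~\ref{sec:crossed}.

\begin{theorem}[Buss, Meyer and Zhu]
  \label{the:main}
  Let \((G,H,\partial,c)\) be a crossed module of locally compact groupoids with Haar systems, and let~\(\alpha\) be a continuous action of~\(G\) on a \(\Cst\)-algebra~\(A\).  For the canonical action of the crossed module on \(A\rtimes_{\alpha\circ\partial}H\), there is an isomorphism, natural in~\(A\),
  \[
  (A\rtimes_{\alpha\circ\partial}H)\rtimes(G,H)\cong A\rtimes_\alpha G.
  \]
\end{theorem}

The idea is easiest to see for discrete groups.  Let \(B\defeq A\rtimes H\).  The algebra \(B\rtimes G\) is densely spanned by products \(au_hV_g\), where \(u\) and~\(V\) are the canonical representations of \(H\) and~\(G\).  The left hand side in the theorem is its quotient by the ideal~\(J\) that imposes \(u_h=V_{\partial(h)}\).  Define \(\chi\colon B\rtimes G\to A\rtimes G\) by \(au_hV_g\mapsto aV_{\partial(h)g}\), and let~\(\iota\) be the obvious map in the opposite direction.  Then~\(\chi\) is surjective and kills~\(J\), and for \(y=au_hV_g\) we have
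\begin{equation}
  \label{eq:idea}
  y-\iota\chi(y)=a\,(u_h-V_{\partial(h)})\,V_g\in J.
\end{equation}
So \(\ker\chi=J\).  We show that this argument survives for groupoids.  Lemma~\ref{lem:identities} is an integrated form of~\eqref{eq:idea}.  The main analytic point is the boundedness of~\(\chi\), which we reduce to the inequality \(\norm{\sum x_iy_i}^2\le\norm{\sum x_ix_i^*}\,\norm{\sum y_i^*y_i}\) for finite sums in a \(\Cst\)-algebra.

For locally compact groups, the theorem follows at once from universal properties, and we do not improve on that; see~\cite{BM:crossed} for more general decompositions in this case.  For groupoids, the proof in~\cite{BMZ} identifies two iterated crossed products with crossed products by the groupoids \(H\rtimes G\) and \(H\rtimes H\rtimes G\), and then asserts that certain representations factor through~\(\chi\).  The comparison of \(\Cst\)-norms behind these identifications and the factorisation are not spelled out there.  The usual tool for such steps is Renault's disintegration theorem \cite{Renault:representations, MW}, which needs separability.  Buss, Holkar and Meyer \cite{BHM1, BHM2} have developed a substitute based on Hilbert modules, which does not.  Related decompositions are proved in~\cite{BM:iterated} for Fell bundles over groupoid fibrations, and in~\cite{IKRSW} for the \(\Cst\)-algebra of a second countable groupoid with a closed normal subgroup bundle.  Our proof needs none of these results and neither of the auxiliary groupoids.

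Several ingredients are borrowed.  The map~\(\chi\) and the plan of computing its kernel come from~\cite{BMZ}.  Equation~\eqref{eq:idea} follows the pattern of a split coequaliser \cite[Section~VI.6]{MacLane}.  Lemma~\ref{lem:multiplier} is the classical squaring argument for symmetrisable operators (compare~\cite{Lax}).  The estimate in Proposition~\ref{pro:bounded} is a Schur test, like the one that bounds integrated representations by the \(I\)-norm in \cite{Renault:groupoid, BHM1}.  Our contribution is the formula~\eqref{eq:K}, and the observation that the Schur test can be carried out on finite sums of multipliers, so that no representation has to be disintegrated first.

As in~\cite{BMZ}, locally compact spaces are Hausdorff and crossed products are full.  We write \(r\) and~\(s\) for range and source maps.  The letters \(g,k\) denote elements of~\(G\), and \(h,l\) elements of~\(H\).

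\section{Crossed modules and crossed products}
\label{sec:crossed}

This section only fixes definitions and notation.

\begin{definition}
  A \emph{crossed module} \((G,H,\partial,c)\) of locally compact groupoids consists of a locally compact groupoid~\(G\) with object space~\(X\), a locally compact group bundle~\(H\) over~\(X\), a continuous homomorphism \(\partial\colon H\to G\) over~\(X\), and a continuous action of~\(G\) on~\(H\) by group isomorphisms \(c_g\colon H_{s(g)}\to H_{r(g)}\), subject to
  \[
  \partial(c_g(h))=g\partial(h)g^{-1},\qquad c_{\partial(h)}(l)=hlh^{-1}.
  \]
\end{definition}

Fix left Haar systems \((\lambda^x)\) on~\(G\) and \((\mu^x)\) on~\(H\).  We omit~\(x\) when the integrand determines it.  Since Haar measures are unique up to scalars, there is a continuous homomorphism \(\delta\colon G\to\R_{>0}\) with
\begin{equation}
  \label{eq:delta}
  \int\phi(c_g(h))\dd\mu^{s(g)}(h)=\delta(g)\int\phi\dd\mu^{r(g)}.
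\end{equation}
As \(c_{\partial(h)}\) is conjugation by~\(h\), the function \(\Delta\defeq\delta\circ\partial\) is the modular function on each fibre of~\(H\).  Thus
\begin{equation}
  \label{eq:Delta}
  \int\phi(lh^{-1})\dd\mu(l)=\Delta(h)\int\phi\dd\mu,\qquad
  \int\phi(h)\Delta(h)^{-1}\dd\mu(h)=\int\phi(h^{-1})\dd\mu(h).
\end{equation}

Let~\(D\) be a \(\Cst\)-algebra over~\(X\).  Recall that \(x\mapsto\norm{d_x}\) is upper semicontinuous with supremum~\(\norm d\) for \(d\in D\).  For a locally compact space~\(Y\) over~\(X\), let \(\Contc(Y,D)\) be the space of compactly supported continuous sections of the pull-back of~\(D\).  By a partition of unity, the sections \(\phi\cdot d\), with \(\phi\in\Contc(Y)\) and \(d\) in a dense subspace of~\(D\), span a subspace that is dense in the inductive limit topology.  We view~\(G\) as a space over~\(X\) through~\(r\).  A continuous action~\(\gamma\) of~\(G\) on~\(D\) makes \(\Contc(G,D)\) a \Star{}algebra:
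\[
(f*f')(g)\defeq\int f(k)\gamma_k\bigl(f'(k^{-1}g)\bigr)\dd\lambda(k),\qquad
f^*(g)\defeq\gamma_g\bigl(f(g^{-1})^*\bigr).
\]
It carries the submultiplicative norms
\[
\norm f_1\defeq\sup_{x\in X}\int\norm{f(g)}\dd\lambda^x(g),\qquad
\norm f_I\defeq\max\{\norm f_1,\norm{f^*}_1\}.
\]
The crossed product \(D\rtimes G\) is the completion in the largest \(\Cst\)-seminorm~\(\norm\cdot\) below \(\norm\cdot_I\).  In particular,
\begin{equation}
  \label{eq:selfadjoint}
  \norm f\le\norm f_1\qquad\text{if \(f=f^*\).}
\end{equation}

Let \(H\times_XG\defeq\{(h,g)\mid h\in H_{r(g)}\}\), and define \(\chi_D\colon\Contc(H\times_XG,D)\to\Contc(G,D)\) by
\[
(\chi_DF)(g)\defeq\int F(h,\partial(h)^{-1}g)\dd\mu(h).
\]
If~\(\Phi\) is a continuous function from \(r^{-1}(x)\) to a Banach left \(D_x\)-module, then the left invariance of~\(\lambda\) gives
\begin{equation}
  \label{eq:push}
  \int(\chi_DF)(k)\,\Phi(k)\dd\lambda^x(k)
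  =\iint F(h,k)\,\Phi(\partial(h)k)\dd\mu^x(h)\dd\lambda^x(k).
\end{equation}

\begin{definition}
  \label{def:crossed}
  An \emph{action} of the crossed module on~\(D\) is a continuous action~\(\gamma\) of~\(G\) together with a strictly continuous homomorphism \(h\mapsto u_h\) from~\(H\) to the unitary multipliers of the fibres of~\(D\), such that \(\gamma_{\partial(h)}=\Ad(u_h)\) and \(\gamma_g(u_h)=u_{c_g(h)}\).  Put \(v_h\defeq\Delta(h)^{-1/2}u_h\) and, for \(K\in\Contc(H\times_XG,D)\),
  \[
  \rho K\defeq\chi_DK,\qquad(\sigma K)(g)\defeq\int K(h,g)\,v_h\dd\mu(h).
  \]
  The \emph{crossed product} \(D\rtimes(G,H)\) is \((D\rtimes G)/J\), where~\(J\) is the closed ideal generated by the range of \(\rho-\sigma\).
\end{definition}

\begin{remark}
  This is \cite[Definition~4.6]{BMZ}.  There \(\rho\) and~\(\sigma\) are first extended by continuity to a completion of their domain, which does not change~\(J\).  The formulas in~\cite{BMZ} omit modular factors, so they apply as written when \(\delta=1\).  We keep these factors in order to cover all crossed modules.  Since our involution contains no modular function, a covariant representation of~\(H_x\) is integrated against \(\Delta^{-1/2}\mu^x\), and this is why~\(v_h\) appears.

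  For groups, the ideal~\(J\) then imposes exactly the relation \(\pi(u_h)=V_{\partial(h)}\) on a covariant pair \((\pi,V)\), because the modular function~\(\Delta_G\) of~\(G\) satisfies \(\Delta_G\circ\partial=\Delta\).  Indeed, the modular function \(\Delta(h)\delta(g)\Delta_G(g)\) of the group \(H\rtimes G\) is invariant under the automorphism \((h,g)\mapsto(h^{-1},\partial(h)g)\).  This remark is not used below.
\end{remark}

\begin{example}
  \label{exa:canonical}
  Let~\(\alpha\) be a continuous action of~\(G\) on~\(A\).  Then \(B\defeq A\rtimes_{\alpha\circ\partial}H\) is a \(\Cst\)-algebra over~\(X\) with fibres \(B_x=A_x\rtimes H_x\).  The \emph{canonical action} \((\beta,u)\) on~\(B\) is given on compactly supported functions~\(b\) by
  \begin{gather*}
    \beta_g(b)(l)=\delta(g)\,\alpha_g\bigl(b(c_g^{-1}(l))\bigr),\\
    (v_hb)(l)=\alpha_{\partial(h)}\bigl(b(h^{-1}l)\bigr),\qquad
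    (bv_h)(l)=\Delta(h)^{-1}b(lh^{-1}).
  \end{gather*}
  The algebra~\(A_x\) acts on~\(B_x\) by \((ab)(l)=a\,b(l)\), and \(\beta_g(ab)=\alpha_g(a)\beta_g(b)\).  The definition of convolution says that
  \begin{equation}
    \label{eq:product_B}
    bb'=\int b(h)\,v_h\,b'\dd\mu(h)\qquad\text{for \(b\in\Contc(H_x,A_x)\), \(b'\in B_x\).}
  \end{equation}
\end{example}

From now on, \(A\) and~\(B\) are as in this example, and \(\rho\), \(\sigma\) and~\(J\) refer to the canonical action on~\(B\).

\section{Convolution identities}
\label{sec:identities}

Let \(\F\defeq\Contc(H\times_XG,A)\) and \(\chi\defeq\chi_A\colon\F\to\Contc(G,A)\).  We identify \(F\in\F\) with the section \(g\mapsto F(g)\defeq F(\,\cdot\,,g)\in B_{r(g)}\).  This makes~\(\F\) a dense \Star{}subalgebra of \(\Contc(G,B)\), with
\begin{align*}
  (F*F')(l,g)&=\iint\delta(k)\,F(h,k)\,\alpha_{\partial(h)k}\bigl(F'(c_k^{-1}(h^{-1}l),k^{-1}g)\bigr)\dd\mu(h)\dd\lambda(k),\\
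  F^*(h,g)&=\delta(g)\,\alpha_{\partial(h)g}\bigl(F(c_g^{-1}(h^{-1}),g^{-1})^*\bigr).
\end{align*}

\begin{lemma}
  \label{lem:homomorphism}
  The map \(\chi\colon\F\to\Contc(G,A)\) is a surjective \Star{}homomorphism.
\end{lemma}

\begin{proof}
  In the first formula above, replace~\(g\) by \(\partial(l)^{-1}g\), integrate over~\(l\), and substitute \(l=hc_k(l')\).  By~\eqref{eq:delta}, this absorbs~\(\delta(k)\) and leaves
  \[
  \chi(F*F')(g)=\iint F(h,k)\,\alpha_{\partial(h)k}\bigl((\chi F')((\partial(h)k)^{-1}g)\bigr)\dd\mu(h)\dd\lambda(k).
  \]
  This is \((\chi F*\chi F')(g)\) by~\eqref{eq:push}.  Next, the substitution \(h^{-1}=c_g(l)\), together with \eqref{eq:delta} and~\eqref{eq:Delta}, gives
  \begin{align*}
    \chi(F^*)(g)&=\int\delta(g)\Delta(h)^{-1}\alpha_g\bigl(F(c_g^{-1}(h^{-1}),g^{-1}\partial(h))^*\bigr)\dd\mu(h)\\
    &=\int\alpha_g\bigl(F(l,\partial(l)^{-1}g^{-1})^*\bigr)\dd\mu(l)=(\chi F)^*(g).
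  \end{align*}
  Given \(f\in\Contc(G,A)\), choose \(\kappa\in\Contc(H)\) with \(\int\kappa\dd\mu^x=1\) for all \(x\in r(\supp f)\).  Then \((h,g)\mapsto\kappa(h)f(\partial(h)g)\) is a preimage of~\(f\).
\end{proof}

Since~\(A\) acts equivariantly on~\(B\), we may convolve \(f\in\Contc(G,A)\) with \(F'\in\Contc(G,B)\):
\[
(\iota(f)F')(g)\defeq\int f(k)\,\beta_k\bigl(F'(k^{-1}g)\bigr)\dd\lambda(k).
\]

\begin{lemma}
  \label{lem:identities}
  \leavevmode
  \begin{enumerate}
  \item If \(K\in\Contc(H\times_XH\times_XG,A)\subseteq\Contc(H\times_XG,B)\), then \(\chi\rho K=\chi\sigma K\).
  \item If \(F,F'\in\F\), then \(F*F'-\iota(\chi F)F'\) lies in the range of \(\sigma-\rho\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) By definition,
  \begin{align*}
    (\chi\rho K)(g)&=\iint K\bigl(h,\partial(lh)^{-1}g\bigr)(l)\dd\mu(l)\dd\mu(h),\\
    (\chi\sigma K)(g)&=\iint\Delta(h)^{-1}K\bigl(h,\partial(l)^{-1}g\bigr)(lh^{-1})\dd\mu(l)\dd\mu(h).
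  \end{align*}
  These agree by~\eqref{eq:Delta}.

  (2) Define \(K\in\Contc(H\times_XG,B)\) by
  \begin{equation}
    \label{eq:K}
    K(h,g)\defeq\int F(h,k)\,\beta_{\partial(h)k}\bigl(F'(k^{-1}g)\bigr)\dd\lambda(k).
  \end{equation}
  Since \(\beta_{\partial(h)}(b)v_h=v_hb\), equation~\eqref{eq:product_B} gives
  \[
  (\sigma K)(g)=\iint F(h,k)\,v_h\,\beta_k\bigl(F'(k^{-1}g)\bigr)\dd\mu(h)\dd\lambda(k)=(F*F')(g).
  \]
  And~\eqref{eq:push} gives
  \[
  (\rho K)(g)=\iint F(h,k)\,\beta_{\partial(h)k}\bigl(F'((\partial(h)k)^{-1}g)\bigr)\dd\mu(h)\dd\lambda(k)=(\iota(\chi F)F')(g).
  \qedhere
  \]
\end{proof}

\section{Norm estimates}
\label{sec:estimates}

It remains to extend \(\iota\) and~\(\chi\) to the \(\Cst\)-completions.  Both extensions exploit~\eqref{eq:selfadjoint}.

\begin{lemma}
  \label{lem:multiplier}
  Let~\(G\) act continuously on~\(D\).  Let \(T\) and~\(T^*\) be linear operators on \(\Contc(G,D)\) with \((T\xi)^**\eta=\xi^**T^*\eta\) for all \(\xi,\eta\).  If both have norm at most~\(M\) for \(\norm\cdot_1\), then they extend to mutually adjoint multipliers of \(D\rtimes G\) of norm at most~\(M\).
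\end{lemma}

\begin{proof}
  Let \(R\defeq T^*T\) and \(\norm\xi\le1\).  Then \(\norm{T\xi}^2=\norm{\xi^**R\xi}\le\norm{R\xi}\), and likewise \(\norm{R^n\xi}^2=\norm{\xi^**R^{2n}\xi}\le\norm{R^{2n}\xi}\).  If~\(n\) is a power of~\(2\), induction and~\eqref{eq:selfadjoint} give
  \[
  \norm{T\xi}^{4n}\le\norm{(R^n\xi)^**R^n\xi}\le\norm{\xi^**R^{2n}\xi}_1\le M^{4n}\norm{\xi^*}_1\norm\xi_1.
  \]
  Taking roots and letting \(n\to\infty\) yields \(\norm{T\xi}\le M\).  The same holds for~\(T^*\).  So~\(T\) extends to an adjointable operator on the Hilbert module \(D\rtimes G\), that is, to a multiplier.
\end{proof}

Left convolution by~\(f\) has adjoint left convolution by~\(f^*\), and the lemma applies to it with \(M=\norm f_I\).  This yields the familiar \Star{}homomorphisms
\[
\iota\colon A\rtimes G\to\Mult(B\rtimes G),\qquad\Cst(G)\to\Mult(A\rtimes G).
\]
We use the second one to view functions in \(\Contc(G)\) as multipliers of \(A\rtimes G\).  We also need a \Star{}homomorphism
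\[
\theta\colon B\to\Mult(A\rtimes G),\qquad
(\theta(b)\xi)(g)\defeq\int b(h)\,\alpha_{\partial(h)}\bigl(\xi(\partial(h)^{-1}g)\bigr)\dd\mu(h),
\]
where \(b\in\Contc(H,A)\) and \(\xi\in\Contc(G,A)\).  To see that it exists, put \((bF)(g)\defeq b_{r(g)}F(g)\) for \(F\in\F\).  The left invariance of~\(\mu\) gives \(\theta(b)\chi(F)=\chi(bF)\).  We have \(b(b'F)=(bb')F\) and \((bF)^**F'=F^**(b^*F')\).  So Lemma~\ref{lem:homomorphism} shows that~\(\theta\) is multiplicative and that \(\theta(b^*)\) is adjoint to \(\theta(b)\).  The left invariance of~\(\lambda\) gives \(\norm{\theta(b)\xi}_1\le\norm b_1\norm\xi_1\).  Hence \(\norm{\theta(b)}\le\norm b_I\) by Lemma~\ref{lem:multiplier}, and~\(\theta\) extends to~\(B\).

\begin{proposition}
  \label{pro:bounded}
  If \(F\in\F\), then \(\norm{\chi F}\le\norm F_I\), where the \(I\)-norm is that of \(\Contc(G,B)\).
\end{proposition}

\begin{proof}
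  For \(b\in\Contc(H,A)\) and \(\varphi\in\Contc(G)\), write \((b\otimes\varphi)(h,g)\defeq b(h)\varphi(g)\) and \(\lambda(\varphi)(x)\defeq\int\varphi\dd\lambda^x\).  Then \(\chi(b\otimes\varphi)=\theta(b)\varphi\) by~\eqref{eq:push}.

  \emph{Finite sums.}  Let \(w,\varphi_1,\dotsc,\varphi_n\in\Contc(G)\) be non-negative with \(\sum\varphi_i\le w\).  Let \(b_i\in\Contc(H,A)\) satisfy \(\norm{(b_i)_{r(g)}}\le1\) whenever \(\varphi_i(g)\ne0\).  We claim that
  \begin{equation}
    \label{eq:Schur}
    \Norm{\chi\Bigl(\sum b_i\otimes\varphi_i\Bigr)}\le\norm w_I.
  \end{equation}
  For \(t>0\), put \(m_i\defeq\lambda(\varphi_i)+t\), \(d_i\defeq m_i^{1/2}b_i\) and \(\psi_i\defeq(m_i\circ r)^{-1/2}\varphi_i\).  Then \(b_i\otimes\varphi_i=d_i\otimes\psi_i\), and the Cauchy--Schwarz inequality in \(\Mult(A\rtimes G)\) gives
  \[
  \Norm{\sum\theta(d_i)\psi_i}^2\le\Norm{\sum d_id_i^*}_B\cdot\Norm{\sum\psi_i^**\psi_i}.
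  \]
  Computed fibrewise, the first factor is at most \(\norm w_1+t\sum\norm{b_i}^2\).  The function \(\sum\psi_i^**\psi_i\) is self-adjoint and has non-negative values, and
  \[
  \lambda\Bigl(\sum\psi_i^**\psi_i\Bigr)(x)
  =\sum\int\varphi_i(k^{-1})\,\frac{\lambda(\varphi_i)(s(k))}{m_i(s(k))}\dd\lambda^x(k)\le\norm{w^*}_1.
  \]
  So the second factor is at most \(\norm{w^*}_1\) by~\eqref{eq:selfadjoint}.  Letting \(t\to0\) proves~\eqref{eq:Schur}.

  \emph{Approximation.}  Let \(S\subseteq G\) be the projection of \(\supp F\) to~\(G\), and let \(C\subseteq H\) be a compact neighbourhood of its projection to~\(H\).  Let~\(W\) be the set of non-negative \(w\in\Contc(G)\) with \(w(g)>\norm{F(g)}\) for all \(g\in S\).  Fix \(w\in W\) and \(\varepsilon>0\), and let \(F_1\defeq F/w\in\F\), extended by zero outside~\(S\).  For each \(g\in S\), a partition of unity on~\(H\) gives \(b\in\Contc(H,A)\), supported in~\(C\), that approximates \(F_1(g)\) on \(H_{r(g)}\) so well that
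  \[
  \norm{b_{r(g)}}<1,\qquad\norm{b(h)-F_1(h,g)}<\varepsilon\quad\text{for all \(h\in H_{r(g)}\).}
  \]
  These inequalities persist for this~\(b\) in a neighbourhood of~\(g\), because norms are upper semicontinuous and~\(C\) is compact.  Cover~\(S\) by finitely many such neighbourhoods~\(U_i\), with sections~\(b_i\).  Choose non-negative \(\varphi_i\in\Contc(U_i)\) with \(\sum\varphi_i\le w\) and equality on~\(S\).  Then \(F=\sum\varphi_iF_1\).  So \(F-\sum b_i\otimes\varphi_i\) is bounded by \(\varepsilon\norm w_\infty\) and supported in \(C\times\supp w\).  Its image under~\(\chi\) therefore tends to zero in the \(I\)-norm as \(\varepsilon\to0\).  Now~\eqref{eq:Schur} gives \(\norm{\chi F}\le\norm w_I\) for all \(w\in W\).

  Finally, \(\inf_{w\in W}\norm w_I\le\norm F_I\) by Dini's argument.  The set~\(W\) is directed downwards, and its pointwise infimum is the upper semicontinuous function \(g\mapsto\norm{F(g)}\).  Integrals against Radon measures commute with such infima.  So for \(M>\norm F_I\), the compact sets
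  \[
  \{x\in X\mid\lambda(w)(x)\ge M\text{ or }\lambda(w^*)(x)\ge M\},\qquad w\in W,
  \]
  are directed downwards and have empty intersection.  Hence one of them is empty.
\end{proof}

\section{Proof of the theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:main}}]
  By Lemma~\ref{lem:homomorphism} and Proposition~\ref{pro:bounded}, \(\chi\) extends to a surjective \Star{}homomorphism \(\chi\colon B\rtimes G\to A\rtimes G\).  We show that its kernel is~\(J\).

  The maps \(\rho\) and~\(\sigma\) are continuous for the inductive limit topologies, and the sections in Lemma~\ref{lem:identities}(1) are dense in their domain.  Hence \(J\subseteq\ker\chi\).  Conversely, Lemma~\ref{lem:identities}(2) and continuity give
  \begin{equation}
    \label{eq:split}
    yy'-\iota(\chi(y))\,y'\in J\qquad\text{for all \(y,y'\in B\rtimes G\).}
  \end{equation}
  If \(\chi(y)=0\), then taking \(y'=y^*\) shows that \(yy^*\in J\), so that \(y\in J\).

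  Thus~\(\chi\) induces an isomorphism \(B\rtimes(G,H)\cong A\rtimes G\).  It is natural because the integral defining~\(\chi\) commutes with equivariant \Star{}homomorphisms of the coefficients.
\end{proof}

Equation~\eqref{eq:split} also describes the inverse isomorphism: it is induced by~\(\iota\), and hence by the canonical map \(A\to\Mult(A\rtimes H)\).

\section{Summary and outlook}
\label{sec:outlook}

The algebraic content of the decomposition theorem is the single element~\eqref{eq:K}, whose images under \(\sigma\) and~\(\rho\) are \(F*F'\) and \(\iota(\chi F)F'\).  Its analytic content is the inequality~\eqref{eq:Schur}, which takes over the role that the triangle inequality for integrals plays for groups.

Like~\cite{BMZ}, we have defined crossed products only for Hausdorff groupoids.  The identities in Section~\ref{sec:identities} are fibrewise computations and should carry over to locally Hausdorff groupoids.  The continuous majorants in Proposition~\ref{pro:bounded} would then need a replacement, and we have not pursued this.

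\end{document}
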